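\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\V{{\mathcal V}}
\def\Lie{{\mathcal L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Berndtsson proved that a regular geodesic of K\"ahler metrics that exists for all time comes from a holomorphic vector field. We deduce this from Liouville's theorem on bounded entire functions, without using the K-energy or computing any curvature. We also include a short proof of his theorem on the range of the velocity of a long geodesic.
\end{abstract}

\title{Long geodesics and Liouville's theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

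Let $X$ be a compact connected complex manifold of dimension $n$, with a K\"ahler form $\omega$. To a real function $u(\tau,x)=u_\tau(x)$ on $\C\times X$, where $\tau=t+is$, we associate the forms
$$
\omega_\tau=\omega+i\ddbar_x u_\tau\quad\text{on } X,\qquad
\Omega=\omega+i\ddbar_{\tau x}u\quad\text{on }\C\times X .
$$
We call $u_\tau$ a {\it regular geodesic} if $u$ is smooth, each $\omega_\tau$ is strictly positive, and
$$
\Omega^{n+1}=0.
$$
For functions independent of $s$ this is the geodesic equation of the Mabuchi metric, \cite{Semmes}, \cite{Donaldson}. If $u$ is only locally bounded and $\omega$-plurisubharmonic on $\C\times X$, and the equation holds in the sense of Bedford and Taylor, we speak of a {\it generalized geodesic}.

The purpose of this note is to give an elementary proof of the main result of Berndtsson's paper \cite{B}, which is Theorem 4.1 there.

\begin{thm}\label{main}
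Suppose that the regular geodesic $u_\tau$, $\tau\in\C$, is independent of $s$. Then it is induced by a holomorphic vector field $V$ on $X$. That is, the flow $F_\tau$ of $V$ satisfies
$$
\omega_\tau=F_\tau^*(\omega_0)\quad\text{for all }\tau\in\C .
$$
\end{thm}

(In \cite{B} the reference form $\omega$ is taken to be $\omega_0$, which is only a normalization.) Darvas and McCleerey, \cite{DM}, have shown that the theorem fails for generalized geodesics, even smooth ones.

The written proofs that we know of all rest on a curvature inequality. In \cite{B}, the Laplacian of the K-energy is expressed as an average of metrics on the leaves of the Monge-Amp\`ere foliation. These metrics have curvature at most $-2/n$ by a theorem of Burns, \cite{Burns}, and a negative upper bound survives the averaging. As $\C$ carries no such metric, the K-energy is harmonic, and the vector field comes from the equality case in its convexity. Wan and Wang, \cite{WW}, compute the curvature of the averaged metric directly. One can also apply Ahlfors' lemma on each leaf separately, which is how Burns, and later Kalka and Patrizio, \cite{KP}, show that Monge-Amp\`ere foliations with parabolic leaves are holomorphic. An argument of Song Sun, which we have not seen, is mentioned in \cite{DM}. It is based on \cite[Proposition 4.2.13]{CT}, a part of Chen and Tian's study of curvature along the leaves.

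Here we avoid the curvature inequality altogether. Following the leaves gives symplectic maps $f_\tau:(X,\omega_0)\to(X,\omega_\tau)$ that depend holomorphically on $\tau$. At a fixed point of $X$, the Beltrami matrix $(\partial f_\tau)^{-1}\dbar f_\tau$ is then an entire function of $\tau$, and it has norm at most one because $f_\tau$ is symplectic. It vanishes at $\tau=0$, hence everywhere. Besides Liouville's theorem, only basic facts about flows of vector fields are needed.

The ingredients of this argument are classical. The maps $f_\tau$ come from \cite{BK}, \cite{Semmes} and \cite{Donaldson}, and are used in \cite{B} too. The bound on the Beltrami matrix is the one that realizes the space of compatible linear complex structures as Siegel's bounded domain, \cite{Siegel}. The link between that space and Burns' theorem is discussed by Wan and Wang (see especially the first version of \cite{WW}), who also credit Berndtsson with the point of view of holomorphic motions. In one variable, treating the Beltrami coefficient of a holomorphic motion as a bounded holomorphic function of the parameter is a standard device, see Bers and Royden, \cite{BR}. On complex surfaces, Brunella, \cite{Brunella}, proves under a different hypothesis that a Monge-Amp\`ere foliation is holomorphic by examining the linear part of its holonomy. Our contribution is to observe that for Theorem \ref{main} the boundedness of Siegel's domain suffices, so that its curvature never has to enter.

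The other result of \cite{B} that we consider, Theorem 1.1 there, concerns the velocity $\dot u_t=\partial u_t/\partial t$ and its two ranges
$$
A_t=\{\dot u_t(x);\ x\in X\},\qquad B_x=\{\dot u_t(x);\ t\in\R\}.
$$

\begin{thm}\label{range}
Suppose that the generalized geodesic $u_\tau=u_t$ is independent of $s$, and that $\dot u_t(x)$ exists and is continuous on $\R\times X$. Then there is a pluripolar set $E\subset X$ such that $A_t=\overline{B_x}$ whenever $t\in\R$ and $x\notin E$.
\end{thm}

In \cite{B} this is proved for $\omega_t>0$, using the invariance of a Duistermaat-Heckman measure and the fact that negligible sets are pluripolar. Ideas of Darvas, \cite{Darvas}, lead to a proof from the comparison principle, in which the positivity is not needed.

Theorem \ref{main} is proved in the next section, and Theorem \ref{range} in the last one. The two sections are independent.

\section{The vector field of a long regular geodesic.}

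Let $u_\tau$, $\tau\in\C$, be a regular geodesic. The Hermitian form defined by $\Omega$ is degenerate at each point, but positive definite on the hyperplane $d\tau=0$. Its null space is therefore a line transversal to this hyperplane. So there is a unique field $V_\tau$ of type $(1,0)$ on $X$ such that
$$
\V:=\partial/\partial\tau-V_\tau\quad\text{satisfies}\quad \V\rfloor\Omega=0 .
$$
Restricted to the fiber $\{\tau\}\times X$, this equation reads
\begin{equation}\label{V}
V_\tau\rfloor\omega_\tau=i\dbar_x(\partial u_\tau/\partial\tau),
\end{equation}
which shows that $\V$ is smooth. We begin with the standard construction of its flow.

\begin{lma}\label{flow}
There is a smooth family of diffeomorphisms $f_\tau$ of $X$, $\tau\in\C$, with $f_0$ the identity, such that each curve $\tau\mapsto(\tau,f_\tau(x))$ is holomorphic with derivative $\V$, and
\begin{equation}\label{sympl}
f_\tau^*(\omega_\tau)=\omega_0 .
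\end{equation}
\end{lma}

\begin{proof}
Write $\V=(Y-iZ)/2$ with $Y$ and $Z$ real. These fields project to $\partial/\partial t$ and $\partial/\partial s$, so they are complete, $X$ being compact. Since $\Omega$ is real, $Y\rfloor\Omega=Z\rfloor\Omega=0$. Since it is closed, Cartan's formula gives $\Lie_Y\Omega=\Lie_Z\Omega=0$. Hence
$$
[Y,Z]\rfloor\Omega=\Lie_Y(Z\rfloor\Omega)-Z\rfloor\Lie_Y\Omega=0 .
$$
The field $[Y,Z]$ is tangent to the fibers, on which $\Omega$ is nondegenerate, so $[Y,Z]=0$. Define $f_\tau$ by
$$
(\tau,f_\tau(x))=\exp(tY)\exp(sZ)(0,x).
$$
The two flows preserve $\Omega$, which gives \eqref{sympl}. They commute, so the differential of $\tau\mapsto(\tau,f_\tau(x))$ takes $\partial/\partial\tau$ to $\V$. As $\V$ is of type $(1,0)$, the curve is holomorphic.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{hol}
Each map $f_\tau$ is holomorphic.
\end{prop}

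\begin{proof}
Fix $x\in X$, and holomorphic coordinates $z$ near $x$ such that $\omega_0=i\sum dz_j\wedge d\bar z_j$ at $x$. Using any holomorphic coordinates near $f_\tau(x)$, form the $n\times n$ matrices
$$
P=\frac{\partial f_\tau}{\partial z}(x),\qquad Q=\frac{\partial f_\tau}{\partial\bar z}(x).
$$
A change of coordinates near $f_\tau(x)$ multiplies $P$ and $Q$ on the left by the same invertible matrix. We claim that, for $v,w\in\C^n$,
\begin{equation}\label{cone}
Pv+Qw=0\quad\Longrightarrow\quad |v|\leq|w| .
\end{equation}
To check this for a given $\tau$, we may choose the coordinates so that $\omega_\tau$ also has the standard form at $f_\tau(x)$. The complex tangent vector $\xi=\sum (v_j\,\partial/\partial z_j+w_j\,\partial/\partial\bar z_j)$ at $x$ satisfies $-i\omega_0(\xi,\bar\xi)=|v|^2-|w|^2$, and its image under $df_\tau$ has components $(Pv+Qw,\ \bar Qv+\bar Pw)$. Thus \eqref{sympl} gives
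$$
|v|^2-|w|^2=|Pv+Qw|^2-|\bar Qv+\bar Pw|^2,
$$
and \eqref{cone} follows.

Taking $w=0$ in \eqref{cone} we see that $P$ is invertible. Taking $v=-P^{-1}Qw$ we see that
$$
\mu(\tau):=P^{-1}Q
$$
has operator norm at most $1$. This matrix does not depend on the coordinates near $f_\tau(x)$, so it is a well defined function on all of $\C$. For $\tau$ close to a given value we can compute it in one fixed chart. Differentiating $\partial f_\tau/\partial\bar\tau=0$ with respect to $z$ and $\bar z$ then shows that $P$ and $Q$ are holomorphic in $\tau$. So $\mu$ is a bounded entire function, and $\mu(0)=0$ since $f_0$ is the identity. By Liouville's theorem $\mu\equiv0$. Hence $\dbar f_\tau=0$ at the arbitrary point $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the lemma and the proposition, $(\tau,x)\mapsto(\tau,f_\tau(x))$ is a biholomorphism of $\C\times X$ that takes $\partial/\partial\tau$ to $\V$. Therefore $V_\tau(x)$ is holomorphic in $(\tau,x)$. By \eqref{V} it is independent of $s$, so it is independent of $\tau$, and $V:=V_\tau$ is a holomorphic vector field on $X$. The lemma now says that $f_\tau$ is the flow of $-V$. Thus $f_\tau=F_\tau^{-1}$, and \eqref{sympl} becomes $\omega_\tau=F_\tau^*(\omega_0)$.
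\end{proof}

{\bf Remark 1:} It is enough that $u$ be of class $C^3$. Then $\Omega$, $\V$ and $f_\tau(x)$ are of class $C^1$, and the only change is that we see that $P$ and $Q$ are holomorphic by differentiating Cauchy's integral formula for $\tau\mapsto f_\tau(z)$ with respect to $z$ and $\bar z$.

\medskip

{\bf Remark 2:} If the geodesic is defined only for $|\tau|<R$, the same construction gives a holomorphic function $\mu$ on that disk, with $\|\mu\|\leq1$ and $\mu'(0)=-(\partial V_0/\partial\bar z)(x)$. Cauchy's estimate then shows that the operator norm of $\dbar V_0$ with respect to $\omega_0$ is at most $1/R$ at every point of $X$.

\section{The range of the velocity.}

Let $u_t$ be as in Theorem \ref{range}. It is convex in $t$, since it is subharmonic in $\tau$ and independent of $s$. We use the comparison principle in the following standard form, see \cite{Darvas2} or \cite[Lemma 2.1]{Darvas3}. Let $u$ and $w$ be bounded $\omega$-plurisubharmonic functions on $\{a<t<b\}\times X$, independent of $s$, with uniform limits as $t$ tends to $a$ and to $b$. If $u$ solves $\Omega^{n+1}=0$ and $w\leq u$ for $t=a$ and $t=b$, then $w\leq u$ throughout. Both the constancy of the extreme slopes and the decreasing limit in the proof below are taken from Darvas' work on geodesic rays, \cite{Darvas}.

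\begin{proof}[Proof of Theorem \ref{range}]
Let $a<b$. The function $(u_b-u_a)/(b-a)$ is an average of the $\dot u_t$, so it is continuous and attains its minimum $c$ at some point $y$. By the comparison principle,
$$
u_t\geq u_a+c(t-a),\qquad a\leq t\leq b .
$$
In particular $\dot u_a\geq c$ on $X$. At $y$ convexity gives the opposite inequality, so $\dot u_t(y)=c$ on $[a,b]$. Since $\dot u_t$ increases with $t$,
$$
c\leq\min_X\dot u_a\leq\min_X\dot u_b\leq c .
$$
Thus $m=\min_X\dot u_t$ is independent of $t$, and for each compact interval there is a point at which $\dot u_t=m$ on the whole interval. Applying this to $u_{-t}$ we get the same statements for $M=\max_X\dot u_t$. As $X$ is connected, $A_t=[m,M]$ for all $t$, and each $B_x$ is a subinterval of $[m,M]$.

The $\omega$-plurisubharmonic functions $v_t=u_t-Mt$ decrease to a limit $v$ as $t\to\infty$. By the previous paragraph, $v_t=u_0$ at some point for each $t>0$. So the nested compact sets $\{v_t\geq\inf_X u_0\}$ are nonempty, and they have a common point. Hence $v$ is $\omega$-plurisubharmonic and not identically $-\infty$. If $\sup B_x<M$, then $v(x)=-\infty$. Therefore $\sup B_x=M$ outside the pluripolar set $\{v=-\infty\}$. Reversing time, $\inf B_x=m$ outside a second pluripolar set, and we let $E$ be the union of the two.
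\end{proof}

\end{document}
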